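\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title[Real solutions of systems supported on a circuit]
{The exact number of real solutions of polynomial systems supported on a circuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the maximal number of real solutions to polynomial systems supported on any given circuit, that is, on $n+2$ points affinely spanning $\R^n$. More precisely, we find all possible distributions of the solutions among the orthants: they are given by the sign changes in the bracketings of the affine relation of the circuit. For circuits of odd index, the maximum is read off the vertices of a transportation polytope. It has a closed form when no proper subsum of the relation vanishes, and is NP-hard to compute in general. A single inequality tells which of these circuits support a system with only real solutions.
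\end{abstract}
\maketitle

\section*{Introduction and statement of the main results}

A system of $n$ real polynomial equations in $n$ variables is {\it supported on} a finite set $\calA\subset\Z^n$ if all its exponent vectors lie in $\calA$. By Kouchnirenko's theorem~\cite{Ko}, it has at most $v(\calA)$ isolated solutions in $(\C^*)^n$, counted with multiplicities, where $v(\calA)$ is $n!$ times the volume of the convex hull of $\calA$. We call it {\it generic} if it has exactly $v(\calA)$ distinct solutions there. By a real solution we mean a solution in $(\R^*)^n$, and we write $M(\calA)$ for the largest number of real solutions to a generic system supported on $\calA$.

Khovanskii~\cite{Kh} bounded $M(\calA)$ in terms of $n$ and $|\calA|$; see \cite{BS,WW} for smaller bounds. The exact value is known when $\calA$ is the vertex set of a simplex~\cite{St}. This paper settles the next case.
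\smallskip

Let $N=n+2$ and let $\calC=\{w_1,\dots,w_N\}\subset\Z^n$ be a {\it circuit}, by which we mean $N$ points affinely spanning $\R^n$. Its primitive affine relation is
$$\sum\lambda_iw_i=0,\qquad \sum\lambda_i=0,\qquad \gcd(\lambda_1,\dots,\lambda_N)=1 .$$
Some $\lambda_i$ may vanish. We use the following notation.
\begin{itemize}
\item $m+2$ is the number of non-zero $\lambda_i$, and $d$ is the sum of the positive ones.
\item $o_+$ and $o_-$ are the numbers of positive odd and of negative odd $\lambda_i$, and $o=\max(o_+,o_-)$.
\item $\iota$ is the index in $\Z^n$ of the lattice generated by the $w_i-w_1$, and $R$ is the rank modulo $2$ of these vectors.
\end{itemize}
Then $v(\calC)=\iota d$ (see \cite[\S3.1]{BBS}), and $R=n$ exactly when $\iota$ is odd.

Extending the case of odd index treated by Bertrand, Bihan and Sottile~\cite{BBS}, Bihan~\cite[Theorems A and B]{Bi07} proved that there are at most $m+1$ positive solutions and that
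\begin{equation}\label{E:bihan}
M(\calC)\leq 2^{n-R}\bigl(m+1+\min(R,m)\bigr).
\end{equation}
For each triple $(n,m,R)$ he constructed one circuit attaining~\eqref{E:bihan}, and he pointed out that this leaves $M(\calC)$ undetermined for a given $\calC$. For individual circuits of odd index, finer bounds, sharp in some cases, are found in \cite[\S\S4--5]{BBS}.

Later progress has concerned the positive orthant \cite{Bi15,BD,EH}. There, Bihan, Dickenstein and Forsg{\aa}rd~\cite{BDF} found a Descartes rule which is optimal for every circuit. This gives $M(\calC)$ when $R=0$. The recent papers \cite{Bi26a,Bi26b} extend and localize that rule, again for positive solutions, and~\cite{Ro} gives an algorithm counting the real solutions of one given system. The optimal bounds for the separate orthants do not add up to $M(\calC)$, because in general they cannot be attained together. We give a rule of signs which treats all orthants at once.
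\smallskip

Put $[N]=\{1,\dots,N\}$ and $S_{a,b}=\{a+1,\dots,b\}$. For $S\subset[N]$, put $\lambda(S)=\sum_{i\in S}\lambda_i$. A {\it bracketing} is a family of non-empty sets $S_{a,b}$, called brackets, which contains $[N]$ and all singletons, and in which any two members are nested or disjoint. We call $[N]$ the {\it root}. The {\it parent} of any other bracket is the smallest bracket strictly containing it.

A {\it signed bracketing} $B$ is a bracketing with a sign $\eta=\pm1$ chosen for the root. Every other bracket $S$ receives the sign of $\lambda(S)$, or the sign of its parent if $\lambda(S)=0$. A {\it sign change} is a bracket whose sign differs from that of its parent. The {\it ends} of $S_{a,b}$ are $a$ and $b$, taken modulo $N$. For $j\in\Z/N$, let
$$V_j(B)=\mbox{the number of sign changes of $B$ having $j$ as an end.}$$

Given a system, let $\Delta_{ij}$ be the minor of its $n\times N$ coefficient matrix omitting the columns $i<j$. The system has {\it type} $\epsilon\in\{\pm1\}^N$ if the numbers $(-1)^{i+j}\epsilon_i\epsilon_j\Delta_{ij}$ are non-zero and have a common sign. Every system with non-zero maximal minors has a type, once $\calC$ is suitably numbered (Lemma~\ref{L:type}). Given $\epsilon$, an open orthant of $\R^n$ has {\it label} $j\in\Z/N$ if the vector of signs of $(x^{w_1},\dots,x^{w_N})$ on it is
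$$\pm(\epsilon_1,\dots,\epsilon_j,-\epsilon_{j+1},\dots,-\epsilon_N).$$
An orthant has at most one label.
\smallskip

\noindent{\bf Theorem A.}
{\it Fix a numbered circuit $\calC$ and $\epsilon\in\{\pm1\}^N$.
\begin{enumerate}
\item For every generic system of type $\epsilon$ supported on $\calC$, there is a signed bracketing $B$ with the following property. Each orthant with label $j$ contains exactly $V_j(B)$ solutions, and the orthants without label contain none.
\item Every signed bracketing has this property for some generic system of type $\epsilon$ supported on $\calC$.
\end{enumerate}}

This is proved in Propositions~\ref{P:upper} and~\ref{P:construction}. For one orthant it gives back the rule of~\cite{BDF} for generic systems of a given type (Remark~\ref{R:BDF}). For any set of orthants, the optimal bound for a given type can be computed in $O(n^3)$ arithmetic operations (Proposition~\ref{P:recursion}).

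Call $S\subset[N]$ a {\it parity class} if $S=\{i:\langle s,w_i\rangle\equiv e \bmod 2\}$ for some $s\in\Z^n$ and $e\in\Z$. Let $p(B)$ be the sum of the $V_j(B)$ over those $j\in\{0,\dots,N-1\}$ for which $S_{0,j}$ is a parity class.
\smallskip

\noindent{\bf Theorem B.}
{\it For every circuit $\calC\subset\Z^n$,
$$M(\calC)=2^{n-R}\max p(B),$$
the maximum being taken over all numberings of $\calC$ and all signed bracketings. This number also bounds the real solutions, counted with multiplicities, to any system supported on $\calC$ with finitely many solutions in $(\C^*)^n$.}
\smallskip

Theorem B follows from Theorem~\ref{T:exact} and Proposition~\ref{P:mult}. An explicit bound refining~\eqref{E:bihan} is given in Theorem~\ref{T:closed}.

When the index is odd, the numberings can be eliminated. A {\it transport matrix} has rows indexed by the positive $\lambda_i$ and columns indexed by the negative $\lambda_j$. Its entries are non-negative integers, its row sums are the $\lambda_i$, its column sums are the $-\lambda_j$, and its non-zero entries form the edges of a forest. These matrices are the vertices of a transportation polytope.
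\smallskip

\noindent{\bf Theorem C.}
{\it Assume that $\calC$ has odd index.
\begin{enumerate}
\item $M(\calC)$ is the maximum, over all transport matrices, of
$$\#\{\mbox{odd entries}\}+2\,\#\{\mbox{non-zero even entries}\}.$$
\item The numbers of real solutions to generic systems supported on $\calC$ are exactly the integers between $0$ and $M(\calC)$ congruent to $d$ modulo $2$.
\item If no proper non-empty subfamily of the non-zero $\lambda_i$ has sum zero, then $M(\calC)=2m+2-o$.
\item Deciding whether $M(\calC)=2n+1$ is NP-complete, even for $\iota=1$.
\end{enumerate}}

By (4), no formula for $M(\calC)$ valid for all circuits can be evaluated in polynomial time, unless $\mathrm{P}=\mathrm{NP}$. Nevertheless, it is easy to tell when Kouchnirenko's bound is attained over $\R$.
\smallskip

\noindent{\bf Theorem D.}
{\it Assume that $\calC$ has odd index, and let $u$ be the number of $\lambda_i$ equal to $\pm1$. Then $\calC$ supports a generic system all of whose solutions in $(\C^*)^n$ are real if and only if}
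$$\iota=1\qquad\mbox{\it and}\qquad d+\max(o_+,o_-,u)\leq 2m+2 .$$

As an example, take $\calC=\{(1,1),(0,0),(1,-1),(5,0)\}$, so that $\lambda=(5,-8,5,-2)$, and take $\epsilon=(1,1,1,1)$. The positive quadrant has label $0$, the opposite one has label $3$, and the other two have none. With $\eta=-1$, the bracketings
$$\bigl[[5,-8],5\bigr],-2\qquad\mbox{and}\qquad\bigl[5,[-8,5]\bigr],-2$$
give $(V_0,V_3)=(3,1)$ and $(1,3)$. So either quadrant can contain $3$ solutions, and~\eqref{E:bihan} allows $5$ in all, but $M(\calC)=4$ by Theorem C. Note also that the signs and parities of the $\lambda_i$ do not determine $M(\calC)$. In odd index, the relations $(3,2,-3,-2)$ and $(3,4,-3,-4)$ give $5$ and $3$, respectively.
\smallskip

As in \cite{BBS,Bi07,BS,BDF}, we reduce the system to one equation involving a rational function $\phi$ with real zeros and poles. Those papers use Rolle's theorem, and~\cite{Bi07} also uses the dessin $\phi^{-1}(\R P^1)$. We use instead the lemniscate $|\phi|=1$ in the complex plane. Its ovals are the sign changes of a bracketing. Encoding a lemniscate by the nesting of its ovals is classical; see for instance~\cite{LL}. The weighted trees which arise are those of the Davenport--Zannier problem~\cite{PZ}. Our converse construction is a degeneration in the spirit of Viro's method, which was applied to circuits in \cite{BBS,BDF}. All of this uses that $|\calC|=n+2$, and we make no claim about larger supports.

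Section 1 carries out the reduction to one variable. Section 2 proves the upper bounds, and Section 3 gives the constructions and completes the proofs of Theorems A and B. Theorems C and D are proved in Section 4.

\section{Elimination}

This section is the Gale duality of~\cite{BS}, with the orthants kept track of. The solutions to a generic system are simple. Hence a small real perturbation keeps it generic and does not change the number of solutions in any orthant. Let $A$ be the coefficient matrix, and put $\one=(1,\dots,1)$.

\begin{lemma}\label{L:type}
A system has type $\epsilon$ if and only if $\ker A$ has a basis $(c_i)_i$, $(c_iz_i)_i$, where $c_i$ has sign $\epsilon_i$ and $z_1<\dots<z_N$. If all $\Delta_{ij}$ are non-zero, the system has a type for some numbering of $\calC$. If in addition it has a positive solution, this type can be taken to be $\one$.
\end{lemma}

\begin{proof}
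We may assume that $A$ has rank $n$. Let $P_1,\dots,P_N\in\R^2$ be the rows of a matrix whose columns form a basis of $\ker A$. By the duality of Pl\"ucker coordinates, $\det(P_i,P_j)=\kappa(-1)^{i+j}\Delta_{ij}$ for a constant $\kappa\ne0$. If $P_i=c_i(1,z_i)$, this determinant is $c_ic_j(z_j-z_i)$, which gives one implication.

Conversely, for a system of type $\epsilon$ we may choose the basis so that $\det(\epsilon_iP_i,\epsilon_jP_j)>0$ for $i<j$. The vectors $\epsilon_iP_i$ then lie in an open half-plane. An orientation-preserving change of basis makes their first coordinates positive, and gives the required form.

If all $\Delta_{ij}$ are non-zero, then $\ker A$ contains a vector $(c_i)$ with no zero coordinate. When $x$ is a positive solution, take $c_i=x^{w_i}$. Complete it to a basis by a vector $(c_iz_i)$. The $z_i$ are distinct, and we number them increasingly.
\end{proof}

For a system of type $\epsilon$ and a basis as in the lemma, define
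\begin{equation}\label{E:phi}
\phi(y)=K\prod_{i=1}^N(y-z_i)^{\lambda_i},\qquad K=\prod_{i=1}^N|c_i|^{\lambda_i},\qquad F=-\log|\phi| .
\end{equation}
The function $\phi$ has degree $d$, and $\phi(\infty)=K$. Any $z_1<\dots<z_N$ and any $K>0$ come from a system of type $\epsilon$. The points $z_i$ cut $\R P^1$ into open arcs $I_j$, $j\in\Z/N$. Here $I_j=(z_j,z_{j+1})$ for $0<j<N$, and $I_0$ contains $\infty$.

We call $\phi$ {\it regular} if none of its critical values, and none of the values $\phi(\infty),\phi(z_1),\dots,\phi(z_N)$, has modulus $1$. For fixed $z_i$, this holds for all but finitely many $K$.

\begin{prop}\label{P:gale}
The solutions in an orthant with label $j$ are in bijection with the zeros of $F$ on $I_j$. An orthant without label contains no solution. If $\phi$ is regular, the system is generic.
\end{prop}

\begin{proof}
Let $\pi(x)=[x^{w_1}:\dots:x^{w_N}]$. The solutions are the preimages under $\pi$ of the line parametrized by $\xi_i=c_i(y-z_i)$, $y\in\C P^1$. On this line, $\prod\xi_i^{\lambda_i}$ equals $\phi$ or $-\phi$.

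Taking logarithms of absolute values shows that $\pi$ maps an orthant bijectively onto the set of real points $[\xi]$ which have its sign vector, up to a global sign, and satisfy $\prod|\xi_i|^{\lambda_i}=1$. On $I_j$, the sign vector of $\xi$ is the one defining the label $j$. This proves the first two statements.

Since $\lambda$ is primitive, $\pi$ maps $(\C^*)^n$ onto the subtorus $\prod\xi_i^{\lambda_i}=1$, as an unramified covering of degree $\iota$. If $\phi$ is regular, the line meets this subtorus in $d$ distinct points. So there are $\iota d=v(\calC)$ solutions.
\end{proof}

\begin{lemma}\label{L:parity}
For the type $\one$, the number of orthants with label $j$ is $2^{n-R}$ if $S_{0,j}$ is a parity class, and $0$ otherwise. If $S$ is a parity class, then $\lambda(S)$ is even. The converse holds when $R=n$.
\end{lemma}

\begin{proof}
The indicator vectors of the parity classes form the row space $W\subset(\Z/2)^N$ of the matrix with columns $(1,w_i)$. It has dimension $R+1$. Sending an orthant to its sign vector, up to a global sign, is a linear surjection $(\Z/2)^n\to W/\langle\one\rangle$. Its fibres have $2^{n-R}$ elements. Finally, $W$ lies in the hyperplane orthogonal to the non-zero vector $\lambda\bmod 2$, and equals it when $R=n$.
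\end{proof}

\section{Upper bounds}

\begin{prop}\label{P:upper}
Part {\rm (1)} of Theorem A holds.
\end{prop}

\begin{proof}
After multiplying one column of $A$ by a number close to $1$, we may assume that $\phi$ is regular. Then
$$\Gamma=\{y\in\C P^1:|\phi(y)|=1\}$$
is a disjoint union of smooth Jordan curves in $\C$, which we call ovals. They avoid the $z_i$. The function $F$, with values in $[-\infty,+\infty]$, has a constant sign on each component of $\C P^1\setminus\Gamma$.

For an oval $\gamma$, let $S_\gamma$ be the set of $i$ such that $z_i$ is inside $\gamma$. The map $\phi$ restricts to a covering of the unit circle by $\gamma$. Orient both counterclockwise. By the argument principle, the covering has degree $\lambda(S_\gamma)$, which is therefore non-zero. As $\phi$ preserves orientation, the degree is positive exactly when $|\phi|<1$ just inside $\gamma$. Hence
\begin{equation}\label{E:sides}
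\mbox{$F$ has the sign of $\lambda(S_\gamma)$ just inside $\gamma$, and the other sign just outside.}
\end{equation}

In particular, $\gamma$ surrounds a real point. So it meets $\R$, and is preserved by complex conjugation. A non-trivial involution of a circle which has a fixed point has exactly two. Thus $\gamma\cap\R=\{r,r'\}$ with $r<r'$, and the real points inside $\gamma$ form the interval $(r,r')$. It follows that $S_\gamma=S_{a,b}$, where $r\in I_a$ and $r'\in I_b$.

The sets $S_\gamma$ are nested or disjoint, because the ovals are disjoint. Let $B$ consist of the $S_\gamma$, the singletons and $[N]$, and give the root the sign of $F(\infty)$. We claim that $\gamma\mapsto S_\gamma$ is a bijection from the ovals onto the sign changes of $B$.

Suppose that $\gamma'$ is the smallest oval surrounding $\gamma$. The region just outside $\gamma$ is the region just inside $\gamma'$. By~\eqref{E:sides}, $\lambda(S_\gamma)$ and $\lambda(S_{\gamma'})$ have opposite signs. So $S_\gamma\subsetneq S_{\gamma'}$, which shows that the map is injective. Moreover $S_\gamma$ is a sign change, with parent $S_{\gamma'}$. If no oval surrounds $\gamma$, the region just outside $\gamma$ contains $\infty$. Then $S_\gamma$ is a sign change whose parent is the root.

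Now let $\{i\}$ be a singleton which is not of the form $S_\gamma$. By~\eqref{E:sides}, its parent has the sign of $F$ near $z_i$. When $\lambda_i\neq0$, this is the sign of $\lambda_i$. So $\{i\}$ is not a sign change, and the claim is proved.

Therefore $\Gamma$ meets $I_j$ in exactly $V_j(B)$ points. We conclude by Proposition~\ref{P:gale}.
\end{proof}

A {\it weighted forest} for $\lambda$ is a forest with the following structure.
\begin{itemize}
\item Its vertices are the parts of a partition of $\{i:\lambda_i\ne0\}$. Within a part, all $\lambda_i$ have the same sign, called the sign of the vertex.
\item Each edge joins vertices of opposite signs and has a positive integer weight.
\item The weights of the edges at a vertex $v$ add up to $|\lambda(v)|$.
\end{itemize}
The forest is {\it simple} if all parts are singletons. Simple weighted forests are the same as transport matrices. The {\it score} of a weighted forest is its number of edges of odd weight plus twice its number of edges of even weight.

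\begin{lemma}\label{L:forest}
A signed bracketing $B$ has at most $m+1$ sign changes, and $p(B)$ is at most the score of some simple weighted forest.
\end{lemma}

\begin{proof}
Form a tree whose nodes are the root and the sign changes. Join each sign change $S$ to the smallest node strictly containing it, by an edge of weight $|\lambda(S)|$. Adjacent nodes have opposite signs. Assign each $i$ with $\lambda_i\ne0$ to the smallest node containing it; this node has the sign of $\lambda_i$.

For a node $S$, the number $\lambda(S)$ is the sum of the $\lambda_i$ assigned to $S$ and of the $\lambda(S')$ for the nodes $S'$ just below $S$. Multiplying by the sign of $S$, we see that the weights at $S$ add up to the sum of the assigned $|\lambda_i|$. The tree has an edge, since the $\lambda_i$ take both signs. So every node is assigned at least one index, and we have a weighted tree. It has at most $m+2$ vertices, hence at most $m+1$ edges.

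If $\lambda(S_{a,b})$ is odd, then $S_{0,a}$ and $S_{0,b}$ are not both parity classes, by Lemma~\ref{L:parity}. So $p(B)$ is at most the score of this tree.

It remains to split the vertices. Suppose that a vertex contains $i$ and some other index. Create a vertex $\{i\}$, and transfer edges to it one at a time until their total weight is $|\lambda_i|$. If necessary, divide the last edge into two edges, one for each of the two vertices. The result is again a weighted forest. The score has not decreased, because one edge scores at most $2$ and two edges score at least $2$. Repeating this gives a simple forest.
\end{proof}

Let $\varrho$ be the largest number of parts in a partition of $[N]$ into non-empty parity classes. Disjoint non-empty sets have linearly independent indicator vectors, so $\varrho\le R+1$. Also $o\geq1$. Hence the next bound implies~\eqref{E:bihan}.

\begin{thm}\label{T:closed}
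We have $M(\calC)\le2^{n-R}\max p(B)$, the maximum being over all numberings and signed bracketings. Moreover,
$$p(B)\leq\min(m+\varrho,\ 2m+2-o,\ d).$$
\end{thm}

\begin{proof}
Take a generic system with a real solution. After changing the signs of some variables and perturbing, it has a positive solution and non-zero maximal minors. By Lemma~\ref{L:type}, it has type $\one$ for some numbering. By Proposition~\ref{P:upper} and Lemma~\ref{L:parity}, it has $2^{n-R}p(B)$ real solutions for some $B$.

The score of a simple weighted forest is at most its total weight $d$. The forest has at most $m+1$ edges. At least $o$ of them have odd weight, since each odd $\lambda_i$ lies on such an edge. So the score is also at most $2m+2-o$, and Lemma~\ref{L:forest} gives two of the three bounds.

The positions $j$ for which $S_{0,j}$ is a parity class cut $[N]$ into at most $\varrho$ intervals. Consider the root and the sign changes with both ends at such positions. They are unions of these intervals. By the proof of Lemma~\ref{L:forest}, each contains an index lying in no smaller one, so their indicator vectors are linearly independent. Thus at most $\varrho-1$ sign changes contribute $2$ to $p(B)$, and $p(B)\le(m+1)+(\varrho-1)$.
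\end{proof}

For odd index, a bound such as $2m+2-o$ is of the same nature as the parity bounds in \cite[\S4]{BBS}. What we add to it is its exactness in Theorem C(3).

\section{Constructions and sharpness of bounds}

\subsection{Constructions}

We place the $z_i$ in nested clusters, one for each bracket. The scales decrease so fast that, at each cluster, $F$ has the sign of the bracket.

\begin{prop}\label{P:construction}
Part {\rm (2)} of Theorem A holds.
\end{prop}

\begin{proof}
Let $B$ be a signed bracketing with root sign $\eta$. Let $h(S)$ be the number of brackets strictly containing $S$, and put $L=d+1$. Define
$$e(S)=\sum_T L^{h(T)},\qquad g(S)=\eta+\sum_T\lambda(T)L^{h(T)},$$
where $T$ runs over the brackets containing $S$, including $S$ but excluding the root. We have $|\lambda(T)|\le L-1$, and $1+(L-1)(L+\dots+L^{k-1})<L^k$ for $k\geq 1$. So $g(S)$ has the sign of its non-zero term of highest order. That is, $g(S)$ is non-zero and has the sign of $S$ in $B$. Writing $S\vee i$ for the smallest bracket containing $S$ and $i$, we also have
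\begin{equation}\label{E:g}
g(S)=\eta+\sum_{i=1}^N\lambda_i\,e(S\vee i).
\end{equation}

Let $t>0$ be small, and put $\tau=-\log t$ and $\rho_S=t^{e(S)}$. Define $z_{[N]}=0$. If $S$ is the $k$-th child of $P$ from the left, define $z_S=z_P+k\rho_P$. Take
$$z_i=z_{\{i\}},\qquad K=t^\eta$$
in~\eqref{E:phi}. Note that $\rho_S/\rho_P\to0$ as $t\to0$. Hence, for small $t$, we have $z_1<\dots<z_N$, and $|z_i-z_S|\le(N+1)\rho_S$ for $i\in S$.

For a bracket $S$ with parent $P$, consider the real intervals
$$J_S=\{|y-z_S|<\rho_P/2\}\ \supset\ J'_S=\{|y-z_S|\le2N\rho_S\}.$$
For the root, put $J'_{[N]}=\R P^1$. The intervals $J_{S'}$ of the children $S'$ of $S$ are disjoint and lie in $J'_S$. So $\R P^1$ is divided into regions of three kinds, which we examine in turn. The constants implied by $O(1)$ and $\asymp$ do not depend on $t$ or $y$.
\smallskip

(a) {\it The bracket $S$ is not a singleton, and $y\in J'_S$ lies outside the intervals $J_{S'}$ of its children.} If $S$ is not the root, then $|y-z_i|\asymp\rho_{S\vee i}$ for every $i$. By~\eqref{E:g},
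$$F(y)=g(S)\tau+O(1).$$
For the root the same formula holds, since $|y-z_i|\asymp1+|y|$ and $\sum\lambda_i=0$. So $F$ has no zero in this region.
\smallskip

(b) {\it $S=\{i\}$ and $y\in J'_S$.} Here
$$F(y)=g(S)\tau+\lambda_i\log\bigl(\rho_S/|y-z_i|\bigr)+O(1).$$
The logarithm is bounded below, and $\lambda_ig(S)\ge0$. So again $F$ has no zero.
\smallskip

(c) {\it $S$ has parent $P$, and $y\in J_S\setminus J'_S$.} Now $|y-z_i|\asymp|y-z_S|$ for $i\in S$, and $|y-z_i|\asymp\rho_{P\vee i}$ for $i\notin S$. Write $|y-z_S|=\rho_Pt^\theta$, so that $0<\theta<L^{h(S)}$. Then
$$F(y)=\bigl(g(P)+\lambda(S)\theta\bigr)\tau+O(1).$$
The coefficient of $\tau$ is affine in $\theta$, and goes from $g(P)$ to $g(S)$. If $S$ is not a sign change, $F$ has no zero here.

If $S$ is a sign change, then $F$ changes sign on each of the two components of $J_S\setminus J'_S$. At any zero, $\theta=-g(P)/\lambda(S)+o(1)$, and this limit lies strictly between $0$ and $L^{h(S)}$. Thus $\rho_S\ll|y-z_S|\ll\rho_P$, and
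$$(y-z_S)F'(y)=-\sum_i\lambda_i\frac{y-z_S}{y-z_i}=-\lambda(S)+o(1).$$
So on each component, $F'$ has the same non-zero sign at all zeros of $F$. Each component therefore contains exactly one zero, and it is simple. If $S=S_{a,b}$, the two components lie in $I_a$ and $I_b$.
\smallskip

For small $t$, then, the zeros of $F$ on $\R P^1$ are simple and distinct from the $z_i$, and exactly $V_j(B)$ of them lie on $I_j$. This remains true after a small change of $K$ making $\phi$ regular. Proposition~\ref{P:gale} completes the proof.
\end{proof}

\subsection{Sharpness of bounds}

\begin{thm}\label{T:exact}
For every numbering of $\calC$ and every signed bracketing $B$, some generic system supported on $\calC$ has exactly $2^{n-R}p(B)$ real solutions. Consequently $M(\calC)=2^{n-R}\max p(B)$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{P:construction} with $\epsilon=\one$, then Lemma~\ref{L:parity} and Theorem~\ref{T:closed}.
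\end{proof}

\begin{prop}\label{P:mult}
A system supported on $\calC$ with finitely many solutions in $(\C^*)^n$ has at most $M(\calC)$ real solutions, counted with multiplicities.
\end{prop}

\begin{proof}
Simple real solutions persist under a generic perturbation. So it suffices to split all real solutions into simple real ones at the same time.

We may assume that there is a real solution. Then $A$ has rank $n$, and $\ker A$ has a basis $(c_i)$, $(c_iz_i)$ with all $c_i\ne0$, chosen so that $[c_1:\dots:c_N]$ is not the image of a solution under $\pi$. The $z_i$ need not be distinct. As in Proposition~\ref{P:gale}, the real solutions lie over real zeros $r_1,\dots,r_s$ of $F$ distinct from the $z_i$. Since $\pi$ is unramified, those over $r_l$ have the multiplicity $\nu_l$ of $r_l$.

By finiteness, $\phi$ is not constant. Let $\zeta_1,\dots,\zeta_k$ be its distinct zeros and poles. The numerator of $F'$ has degree at most $k-2$, so $\sum(\nu_l-1)\le k-2$. We vary $K$ and the $\zeta_j$, moving together all $z_i$ equal to a given $\zeta_j$. The derivatives of $F$ in these parameters span the space of fractions $q(y)/\prod(y-\zeta_j)$ with $\deg q\le k$. By Hermite interpolation, this space maps onto $\prod_l\R[y]/(y-r_l)^{\nu_l-1}$.

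By Weierstrass preparation, near $r_l$ the deformed function is a unit times
$$(y-y_l)^{\nu_l}+\sum_{j\le\nu_l-2}\alpha_{l,j}(y-y_l)^j,$$
where $y_l$ and the $\alpha_{l,j}$ are analytic in the parameters. The surjectivity just proved says that the $\alpha_{l,j}$ have independent differentials. So we can give them arbitrary small values, and make each $r_l$ split into $\nu_l$ simple real zeros. The signs of the $c_i(y-z_i)$ at these zeros are the same as at $r_l$. Hence each real solution over $r_l$ splits into $\nu_l$ simple real solutions.
\end{proof}

Now fix a type and a set $\Omega$ of orthants. Let $\omega_j$ be the number of orthants in $\Omega$ with label $j$. For $0\le a<b\le N$ and $\eta=\pm1$, define $M_\eta(a,b)$ recursively as the largest of those of the following numbers which apply:
$$\begin{array}{ll}
0 & \mbox{if $b=a+1$ and $\eta\lambda_b\ge0$,}\\
M_\eta(a,c)+M_\eta(c,b) & \mbox{for $a<c<b$,}\\
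\omega_a+\omega_b+M_{-\eta}(a,b)\qquad & \mbox{if $\eta\,\lambda(S_{a,b})<0$.}
\end{array}$$
The last line applies to at most one value of $\eta$, so the recursion is well founded.

\begin{prop}\label{P:recursion}
The largest number of solutions in $\Omega$ to a generic system of the given type is $\max\bigl(M_1(0,N),M_{-1}(0,N)\bigr)$.
\end{prop}

\begin{proof}
Consider families of nested or disjoint subintervals of $S_{a,b}$ containing its singletons. Treat their maximal members as children of a bracket of sign $\eta$, and count $\omega_{a'}+\omega_{b'}$ for each sign change $S_{a',b'}$. By Theorem A, it suffices to show that the largest total is $M_\eta(a,b)$.

If $S_{a,b}$ is a sign change, its contribution is $\omega_a+\omega_b$, and the rest is the total of the same family for $-\eta$. Otherwise, when $b>a+1$, we may delete $S_{a,b}$ if it is present, and the family splits at some $c$. Conversely, each line of the recursion is the total of a family: a singleton, two families side by side, or a family for $-\eta$ with $S_{a,b}$ adjoined. The result follows by induction.
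\end{proof}

\begin{remark}\label{R:BDF}
Let $\mu_j=\lambda(S_{0,j})$. The sign changes with end $0$ form two chains, of brackets $S_{0,b}$ and $S_{a,N}$, with $b\le a$. Along each chain the signs alternate, and the largest member has sign $-\eta$. As $\lambda(S_{a,N})=-\mu_a$, we get
$$V_0(B)\le1+\operatorname{var}(\mu_1,\dots,\mu_{N-1}),$$
where $\operatorname{var}$ counts sign variations. Equality holds when $B$ contains all the $S_{0,b}$ and $\eta$ is opposite to the last non-zero $\mu_j$. For the type $\one$, this is the bound of~\cite{BDF} on positive solutions.
\end{remark}

\section{Circuits of odd index}

In this section $R=n$. By Lemma~\ref{L:parity}, $S$ is a parity class if and only if $\lambda(S)$ is even.

\subsection{The possible numbers of real solutions}

\begin{prop}\label{P:score}
The score of any weighted forest is the number of real solutions to some generic system supported on $\calC$.
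\end{prop}

\begin{proof}
Choose a positive vertex in each component and merge these into one vertex $v_0$. This gives a weighted tree with the same score, which we root at $v_0$. For $v\ne v_0$, let $S_v$ be the union of $v$ and its descendants. By induction from the leaves, $\lambda(S_v)$ has the sign of $v$, and $|\lambda(S_v)|$ is the weight of the edge above $v$.

Take as brackets the sets $S_v$, the singletons and $[N]$, with $\eta=1$. The sign changes are exactly the $S_v$. We now renumber $\calC$ so that these sets become intervals.

Call a position $j$ even if $\lambda(S_{0,j})$ is even. Proceed from the root downwards. Suppose that a bracket has been allotted an interval with at least one even end, as is true for the root. Starting from that end, place side by side its children $S$ with $\lambda(S)$ even, and then the other children. A child with $\lambda(S)$ even gets two even ends. A child with $\lambda(S)$ odd necessarily gets exactly one. So the process can continue.

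For the resulting $B$, the number $p(B)$ equals the score. Apply Theorem~\ref{T:exact}.
\end{proof}

The next lemma, and Lemma~\ref{L:two} below, concern any list of non-zero integers with sum zero. We keep the notation $d,o_\pm,o,u$ for such a list.

\begin{lemma}\label{L:greedy}
There is a simple weighted forest with exactly $o$ edges of odd weight.
\end{lemma}

\begin{proof}
Choose entries $a>0$ and $-b<0$, and join them by an edge of weight $\min(a,b)$. Reduce both in absolute value by this amount, delete those that become zero, and continue with the shorter list. This produces a simple weighted forest. It suffices to choose the entries so that $o$ drops by one at each odd edge and is unchanged at each even edge.

If there are odd entries of both signs, take $a$ and $b$ odd. If there is no odd entry, any choice works. Otherwise, say, $o_-=0$ and $o_+\geq 2$, and we take $a$ odd. If $a>b$, the edge is even and $o_\pm$ do not change. If $a<b$, the edge is odd and $(o_+,o_-)$ becomes $(o_+-1,1)$.
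\end{proof}

\begin{proof}[Proof of Theorem C]
(1) This follows from Theorem~\ref{T:closed}, Lemma~\ref{L:forest} and Proposition~\ref{P:score}.
\smallskip

(2) The number of real solutions has the parity of $\iota d$, hence of $d$. Start with a weighted tree of score $M(\calC)$. As long as it has two edges $vv'$ and $vv''$, merge $v'$ with $v''$, and merge the two edges by adding their weights. The score drops by $0$ or $2$ at each step. We end with a single edge, of score $1$ or $2$. By Proposition~\ref{P:score}, all the required positive values occur.

It remains to obtain $0$ when $d$ is even. Number $\calC$ so that $\lambda_1,\dots,\lambda_b$ are the positive coefficients. Take the brackets $S_{0,b}$, the singletons and $[N]$, with $\eta=-1$. The only sign change is $S_{0,b}$. Let $\epsilon$ have a single entry $-1$, at a place where $\lambda_i$ is odd. The sign vector $\sigma$ of any orthant satisfies $\prod\sigma_i^{\lambda_i}=1$, whereas the vectors defining the labels $0$ and $b$ give $-1$. So no orthant has either label, and Theorem A provides a system with no real solution.
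\smallskip

(3) The $\lambda_i$ in a component of a weighted forest have sum zero. Under the hypothesis, the forest of Lemma~\ref{L:greedy} is therefore a tree. It has $m+1$ edges, so its score is $2m+2-o$. This is the upper bound of Theorem~\ref{T:closed}.
\smallskip

(4) The input is the list of the $w_i$, written in binary. By (1), $M(\calC)=2n+1$ if and only if there is a simple weighted tree on $N$ vertices with exactly one odd edge. So the problem is in NP.

We reduce from the NP-complete problem {\sc Partition}~\cite{Ka}: given positive integers $a_1,\dots,a_k$ with sum $2T$, decide whether some of them have sum $T$. Consider the primitive vector
$$\lambda=\bigl(3,\ 8a_1,\dots,8a_k,\ -3,\ -(8T+2),\ -(8T-2)\bigr).$$
Using Hermite normal forms~\cite{KB}, we compute in polynomial time a basis of the lattice $\lambda^\perp\cap\Z^N$ containing $\one$. Write its other $n$ vectors as the rows of a matrix. The columns form a circuit of index $1$ with relation $\lambda$.

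Suppose that the tree exists. Its odd edge joins $3$ to $-3$, and has weight $1$ because the tree is connected. Delete this edge. The even entries in the component of $3$ have sum $-2$. Reducing modulo $8$, we see that they include $-(8T+2)$ but not $-(8T-2)$. So the $a_i$ in this component have sum $T$.

Conversely, let $\sum_{i\in J}a_i=T$ and pick $i_0\notin J$. Join $3$ to $-3$ with weight $1$. Join $3$ to $-(8T+2)$, and $8a_{i_0}$ to $-3$, both with weight $2$. Then join each $8a_i$, with all its remaining weight, to $-(8T+2)$ if $i\in J$ and to $-(8T-2)$ otherwise. This is a tree with one odd edge.
\end{proof}

\subsection{Systems with only real solutions}

\begin{lemma}\label{L:two}
A list of $k\ge3$ non-zero integers with sum zero has a simple weighted forest with all weights in $\{1,2\}$ if and only if
$$d+\max(o_+,o_-,u)\le2k-2 .$$
\end{lemma}

\begin{proof}
Suppose that such a forest has $E_1$ edges of weight $1$ and $E_2$ of weight $2$. Then $d=E_1+2E_2$, $E_1+E_2\le k-1$ and $o_\pm\le E_1$. This gives $d+o_\pm\le2k-2$. The edges of weight $2$ form a forest on the $k-u$ entries other than $\pm1$. If $u<k$, then $E_2\le k-u-1$, so $d+u\le2k-2$. If $u=k$, then $k\ge4$ and $d+u=3k/2\le2k-2$.

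We prove the converse by induction on $k\geq 2$. The hypothesis says that
$$s_\pm=2k-2-d-o_\pm\qquad\mbox{and}\qquad s=2k-2-d-u$$
are non-negative. Note that $s_+$ and $s_-$ are even. Call an entry small if its absolute value is at most $2$, and large otherwise. If all entries are small, any simple weighted forest will do. This covers $k=2$, where $d\le2$.

The entries cannot all be large. Otherwise $d+o_\pm$ would be at least four times the number of entries of sign $\pm$, and $s_++s_-\le-4$. So we may assume that both kinds occur. Then some small entry and some large entry have opposite signs. By symmetry, call them $a\in\{1,2\}$ and $-b\le-3$.

Delete $a$ and replace $-b$ by $a-b$. A suitable forest for the new list gives one for the old list, by attaching $a$ as a leaf. The effect of this move on $(s_+,s_-,s)$ is as follows.
\begin{itemize}
\item If $a=2$ and $b\ge4$, or if $a=1$ and $b$ is odd, nothing changes.
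\item If $a=2$ and $b=3$, only $s$ changes, and it drops by $1$.
\item If $a=1$ and $b$ is even, only $s_-$ changes, and it drops by $2$.
\end{itemize}
If a move of the first kind is available, we are done by induction. Suppose that none is.

If $a=2$ and $b=3$, then no entry equals $1$. So $u$ counts the entries $-1$, and $u\le o_--1$. Hence $s\ge s_-+1\geq 1$.

If $a=1$ and $b$ is even, then every odd negative entry equals $-1$. So $o_-\le u-1$, and $s_-\ge s+1\geq 1$. Being even, $s_-$ is at least $2$.

In both cases the new list satisfies the hypothesis, and the induction applies.
\end{proof}

\begin{proof}[Proof of Theorem D]
The score of a weighted forest is at most $d$, with equality exactly when all weights are $1$ or $2$. By Theorem C(1), $M(\calC)=\iota d$ holds if and only if $\iota=1$ and some simple weighted forest has all its weights in $\{1,2\}$. Apply Lemma~\ref{L:two} with $k=m+2\geq 3$.
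\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS} B. Bertrand, F. Bihan and F. Sottile, {\it Polynomial systems with few real zeroes}, Math. Z. 253 (2006), 361--385.

\bibitem{Bi07} F. Bihan, {\it Polynomial systems supported on circuits and dessins d'enfants}, J. London Math. Soc. (2) 75 (2007), 116--132; arXiv:math/0509219.

\bibitem{Bi15} F. Bihan, {\it Maximally positive polynomial systems supported on circuits}, J. Symbolic Comput. 68 (2015), 61--74.

\bibitem{Bi26a} F. Bihan, {\it Descartes' rule of signs for polynomial systems}, arXiv:2610.06435.

\bibitem{Bi26b} F. Bihan, {\it Budan--Fourier theorem for circuit polynomial systems}, arXiv:2611.12613.

\bibitem{BD} F. Bihan and A. Dickenstein, {\it Descartes' rule of signs for polynomial systems supported on circuits}, Int. Math. Res. Not. (2017), no. 22, 6867--6893.

\bibitem{BDF} F. Bihan, A. Dickenstein and J. Forsg{\aa}rd, {\it Optimal Descartes' rule of signs for systems supported on circuits}, Math. Ann. 381 (2021), 1283--1307.

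\bibitem{BS} F. Bihan and F. Sottile, {\it New fewnomial upper bounds from Gale dual polynomial systems}, Mosc. Math. J. 7 (2007), 387--407.

\bibitem{EH} B. El Hilany, {\it Characterization of circuits supporting polynomial systems with the maximal number of positive solutions}, arXiv:1603.01813.

\bibitem{KB} R. Kannan and A. Bachem, {\it Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix}, SIAM J. Comput. 8 (1979), 499--507.

\bibitem{Ka} R. M. Karp, {\it Reducibility among combinatorial problems}, Complexity of Computer Computations, Plenum, 1972, 85--103.

\bibitem{Kh} A. G. Khovanskii, {\it Fewnomials}, Transl. Math. Monogr. 88, Amer. Math. Soc., 1991.

\bibitem{Ko} A. G. Kouchnirenko, {\it Newton polytopes and the B\'ezout theorem}, Funct. Anal. Appl. 10 (1976), 233--235.

\bibitem{LL} A. Lerario and E. Lundberg, {\it On the geometry of random lemniscates}, arXiv:1601.02295.

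\bibitem{PZ} F. Pakovich and A. Zvonkin, {\it Minimum degree of the difference of two polynomials over $\mathbb{Q}$, and weighted plane trees}, arXiv:1306.4141.

\bibitem{Ro} J. M. Rojas, {\it Counting real roots in polynomial-time for systems supported on circuits}, arXiv:2012.04868.

\bibitem{St} B. Sturmfels, {\it On the number of real roots of a sparse polynomial system}, Fields Inst. Commun. 3, Amer. Math. Soc., 1994, 137--143.

\bibitem{WW} M. Wang and J. Wang, {\it Positive roots of fewnomial systems: unified lower and upper bounds, and a sharp bivariate five-monomial bound}, arXiv:2612.11382.

\end{thebibliography}

\end{document}
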